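\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\phitan}{\phi^{\natural}}
\newcommand{\phidiss}{\phi_0^\flat}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{#1}}\ }

\title[Strong Traces and Minimal Entropy Conditions]{Strong Traces, Wild Solutions \& Minimal Entropy Conditions for Scalar Conservation Laws with Non-Convex Fluxes}
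\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bounded solutions of a scalar conservation law in one space dimension with a non-convex flux. For every $C^1$ flux, we prove that a weak solution with the Strong Trace property whose jumps verify Ole\u{\i}nik's condition is the Kru\v{z}kov solution. In the other direction, for every concave-convex flux and every strictly convex entropy, we use convex integration to replace any shock by a continuum of solutions that verify the entropy inequality. For data in the convex region, one entropy selects the Kru\v{z}kov solution among all bounded solutions if and only if that solution has no shock. For the cubic flux and the quadratic entropy, each nonnegative bounded datum has exactly one entropic solution with strong traces, and infinitely many without them once a shock forms. For the same equation, weak/strong uniqueness fails for a solution that is H\"older continuous of every order below one.
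\end{abstract}
\maketitle

\tableofcontents

\section{Introduction \& main results}
This paper concerns the Cauchy problem:
\begin{equation}\label{cl}
u_t+(f(u))_x=0, \quad t>0,\ x\in\R, \qquad u(0,\cdot)=u^0\in L^\infty(\R).
\end{equation}
Except in Theorem \ref{thmtrace}, the flux $f\in C^3(\R)$ is concave-convex:
\begin{equation}\label{cc}
uf''(u)>0 \quad (u\neq0), \qquad \lim_{|u|\to\infty}f'(u)=+\infty.
\end{equation}
We fix one entropy $\eta\in C^3(\R)$ with $\eta''>0$, and an entropy flux $q$ with $q'=\eta'f'$. The model case is $f(u)=u^3$, $\eta(u)=u^2/2$. All weak solutions are bounded, and are defined on $[0,T)\times\R$ for some $T\le\infty$. A weak solution is called \emph{$\eta$-entropic} if, for all $0\le\zeta\in C_c^\infty([0,T)\times\R)$:
\begin{equation}\label{entropic}
\int_0^T\!\!\int_\R\bigl(\eta(u)\zeta_t+q(u)\zeta_x\bigr)\diff x\diff t+\int_\R\eta(u^0)\zeta(0,\cdot)\diff x\ge0.
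\end{equation}
The speed and the entropy production of a jump with left state $v$ and right state $w$ are:
\[
\sigma(v,w)=\frac{f(w)-f(v)}{w-v},\qquad E(v,w)=q(w)-q(v)-\sigma(v,w)(\eta(w)-\eta(v)),
\]
and we put $\sigma(v,v)=f'(v)$. For each $v\ne0$ there is exactly one state $\phidiss(v)\neq v$ with $E(v,\phidiss(v))=0$ (see Lemma \ref{disslemma}). In the model case $\phidiss(v)=-v$.

There is exactly one weak solution that is entropic for all convex entropies, the Kru\v{z}kov solution \cite{Kruzkov}. Kru\v{z}kov asked whether one entropy would do. For convex fluxes the answer is yes, by work of Panov \cite{Panov} and De Lellis, Otto, \& Westdickenberg \cite{DOW}, and no regularity is required of the solution (see also \cite{KV,CaoChen}). For concave-convex fluxes, one entropy allows non-classical shocks across the inflection point \cite{LeFloch}. This leaves the question of which initial data have only one $\eta$-entropic solution. It is a test case for systems, where often one convex entropy is all there is. The $L^2$ theory of shocks for systems \cite{LV,KangV,CKV} works with one entropy, at the price of the following hypothesis.

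\begin{definition}\label{strongtrace}
A function $u\in L^\infty((0,T)\times\R)$ has the Strong Trace property if for each $T'<T$ and each Lipschitz curve $h:[0,T']\to\R$ there are $u_\pm\in L^\infty(0,T')$ such that:
\[
\omega_\rho(t):=\esssup_{0<y<\rho}\bigl(|u(t,h(t)-y)-u_-(t)|+|u(t,h(t)+y)-u_+(t)|\bigr)
\]
tends to zero in $L^1(0,T')$ as $\rho\to0$. We say that the jumps of $u$ verify a condition if, for each such curve, $(u_-(t),u_+(t))$ verifies it for almost every $t$ with $u_-(t)\ne u_+(t)$.
\end{definition}

The property holds, for instance, if $u(t,\cdot)$ has one-sided limits everywhere for almost every $t$. The work closest to ours is that of Cheng \cite{Cheng}, who brought the $L^2$ theory to fluxes of type \eqref{cc}. For $BV$ data with values in $[\underline b,\overline b]\subset(0,\infty)$, he proved uniqueness among $\eta$-entropic solutions that have the Strong Trace property and verify one Kru\v{z}kov inequality in addition. He also gave a non-even entropy and a strong shock for which non-classical shocks break uniqueness when this extra inequality is dropped.

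We show that the Strong Trace property is itself a selection principle. Call a jump $(u_-,u_+)$ \emph{admissible at level $k$} if $k$ is not strictly between $u_-$ and $u_+$, or if:
\begin{equation}\label{levelk}
(u_+-u_-)\bigl(f(k)-f(u_-)-\sigma(u_-,u_+)(k-u_-)\bigr)\ge0.
\end{equation}
The Ole\u{\i}nik condition is admissibility at every level. Our first theorem assumes no entropy inequality and no structure of the flux.

\begin{theorem}\label{thmtrace}
Let $f\in C^1(\R)$. Let $u$ be a weak solution of \eqref{cl} with the Strong Trace property, whose jumps verify the Ole\u{\i}nik condition. Then $u$ is the Kru\v{z}kov solution.
\end{theorem}

This was known for piecewise smooth solutions (Ole\u{\i}nik \cite{Oleinik}), for $BV$ solutions (Vol'pert \cite{Volpert}), and for continuous solutions (Dafermos \cite{DafCont}). For one entropy, we obtain the following.

\begin{corollary}\label{cortrace}
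Assume \eqref{cc}. An $\eta$-entropic solution $u$ with the Strong Trace property is the Kru\v{z}kov solution in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $f$ is odd, $\eta$ is even, and $u^0\ge0$;
\item $u^0\ge\underline b$ and $u\ge\phidiss(\underline b)$ for some $\underline b>0$;
\item $u^0$ is a Riemann datum $(u_L,u_R)$ with $0<u_R<u_L<u_R+s_0$, where $s_0>0$ depends only on $f$, $\eta$ and $u_R$.
\end{enumerate}
\end{corollary}

The extra Kru\v{z}kov inequality in \cite{Cheng} implies the lower bound in (ii). So (ii) extends the uniqueness theorem of \cite{Cheng} from $BV$ to $L^\infty$ data, while in (i) and (iii) the extra inequality is not needed at all.

Without traces, the situation is reversed: every shock causes non-uniqueness, however weak it is and however far it lies from the inflection point.

\begin{theorem}\label{thmwild}
Assume \eqref{cc}, and let $u\in C([0,\infty);L^1_{loc}(\R))$ be the Kru\v{z}kov solution of \eqref{cl}. Suppose that for some $t_0\ge0$ the function $u(t_0,\cdot)$ has, at some point, essential left and right limits $u_L,u_R$ with $E(u_L,u_R)<0$. Let $I$ be a compact interval whose interior contains $\phidiss(u_L)$ and the essential range of $u^0$. Then, for every $T>t_0$, there is a continuum of global $\eta$-entropic solutions of \eqref{cl} with values in $I$, which equal $u$ for $t<t_0$ and are pairwise distinct on $(0,T)\times\R$.
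\end{theorem}

Every Ole\u{\i}nik shock has $E(u_L,u_R)<0$. For data in the convex region, shocks are the only obstruction, so the question above has a complete answer there.

\begin{theorem}\label{thmdich}
Assume \eqref{cc} and $u^0\ge\underline b>0$. Let $u$ be the Kru\v{z}kov solution of \eqref{cl}, and let $0<T<\infty$. Then $u$ is the only $\eta$-entropic solution on $[0,T)$ if and only if $u(t,\cdot)$ is continuous for every $t\in(0,T)$. In that case, for all $T'<T$ and $M>0$ there are $C,L>0$ such that any $\eta$-entropic solution $v$ with initial value $v^0$ and $|v|\le M$ verifies:
\begin{equation}\label{stab}
\|v(t,\cdot)-u(t,\cdot)\|_{L^2(-R,R)}\le C\|v^0-u^0\|_{L^2(-R-Lt,R+Lt)},
\end{equation}
for all $R>0$ and almost every $t<T'$.
\end{theorem}

For nonnegative data, the Kru\v{z}kov solution verifies $(f'(u))_x\le1/t$. Hence it has one-sided limits at all positive times, and in particular it has the Strong Trace property. Corollary \ref{cortrace} and Theorem \ref{thmwild} then give:

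\begin{corollary}\label{corcubic}
Let $f(u)=u^3$, $\eta(u)=u^2/2$ and $0\le u^0\in L^\infty(\R)$. Then \eqref{cl} has exactly one $\eta$-entropic solution with the Strong Trace property. If this solution contains a shock, then \eqref{cl} has a continuum of $\eta$-entropic solutions.
\end{corollary}

Krupa \cite{Krupa} named the existence of a system and a datum with this behavior the Strong Trace Conjecture. He proved it for certain Riemann data of a $p$-system whose pressure law was found by computer. Lorent \& Peng \cite{LP26} have since carried out convex integration for the $p$-system with general pressure, and obtained Riemann data with infinitely many solutions. Corollary \ref{corcubic} shows that the phenomenon is present in a single equation, for all nonnegative data that form a shock. By Corollary \ref{cortrace}(iii), it occurs for every concave-convex flux and every entropy. We know of no earlier construction by convex integration of entropic solutions to a scalar law in one space dimension.

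Lipschitz solutions are unique among $\eta$-entropic solutions, by the weak/strong principle of Dafermos \cite{Daf79} and DiPerna \cite{DiPerna}. Our last theorem shows that this cannot be improved on the H\"older scale, even for a scalar equation. It also shows that Theorem \ref{thmdich} does not extend to all data of changing sign. We do not characterize uniqueness for such data when no shock forms.

\begin{theorem}\label{thmholder}
Let $f(u)=u^3$ and $\eta(u)=u^2/2$. There are $T>0$ and a compactly supported $u^0$ such that the Kru\v{z}kov solution belongs to $C^\alpha([0,T]\times\R)$ for every $\alpha<1$, while a continuum of weak solutions of \eqref{cl} on $[0,T)$ verify \eqref{entropic} with equality.
\end{theorem}

Section \ref{sectrace} treats solutions with strong traces. Section \ref{secwild} contains the convex integration and the proof of Theorem \ref{thmwild}. In Section \ref{secstab} we prove Theorem \ref{thmdich} with a weighted relative entropy. The example of Theorem \ref{thmholder} is built in Appendix \ref{app}.

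\section{Uniqueness under the Strong Trace property}\label{sectrace}
\subsection{Outline of the proof of Theorem \ref{thmtrace}}
As in \cite{Panov,DOW}, we pass to the Hamilton--Jacobi equation. A weak solution $u$ has a Lipschitz potential $U$ with:
\[
U_x=u,\qquad U_t=-f(u),\qquad U(0,x)=\int_0^xu^0(y)\diff y.
\]
For $k\in\R$, put $W=U-kx+f(k)t$. The next proposition says that $W$ can create neither maxima nor minima. It turns information on jumps into a comparison principle.

\begin{proposition}\label{propcurves}
Let $f\in C^1(\R)$. Let $u$ be a weak solution with the Strong Trace property whose jumps are admissible at level $k$. Then each point $(t_*,x_*)\in(0,T)\times\R$ is the endpoint of two Lipschitz curves $\gamma,\tilde\gamma:[0,t_*]\to\R$ such that $W(t,\gamma(t))$ is non-increasing and $W(t,\tilde\gamma(t))$ is non-decreasing in $t$.
\end{proposition}

\subsection{Preliminaries}
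\subsubsection{Auxiliary functions}
We use the relative quantities:
\begin{gather*}
\eta(v|w)=\eta(v)-\eta(w)-\eta'(w)(v-w),\qquad f(v|w)=f(v)-f(w)-f'(w)(v-w),\\
q(v;w)=q(v)-q(w)-\eta'(w)(f(v)-f(w))=\int_w^v(\eta'(z)-\eta'(w))f'(z)\diff z.
\end{gather*}
By \emph{reflection} we mean replacing $u$, $f(v)$, $\eta(v)$ by $-u$, $-f(-v)$, $\eta(-v)$. It preserves \eqref{cc} and \eqref{entropic}, and exchanges admissibility at the levels $k$ and $-k$. The following facts are classical.

\begin{lemma}[see {\cite[Chapter II]{LeFloch}}]\label{disslemma}
Assume \eqref{cc}. For $v>0$ there are states $\phidiss(v)<\phitan(v)<0$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\partial_w\sigma(v,w)$ has the sign of $w-\phitan(v)$;
\item $E(v,w)<0$ for $\phidiss(v)<w<v$, and $E(v,w)>0$ for $w\notin[\phidiss(v),v]$.
\end{enumerate}
The case $v<0$ follows by reflection, and $E(0,w)>0$ for $w\ne0$. With $\phidiss(0)=0$, the map $\phidiss$ is a decreasing involution, of class $C^3$ away from $0$. Moreover:
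\begin{enumerate}[label=(\alph*),start=3]
\item if $v\ne w$ and $E(v,w)\le0$, then $\sigma(v,w)<f'(v)$.
\end{enumerate}
\end{lemma}

Parts (a) and (b) come from the identities:
\begin{equation}\label{dsigma}
\partial_w\sigma=\frac{f'(w)-\sigma}{w-v}=\frac{f(v|w)}{(v-w)^2},\qquad\partial_wE=\eta(v|w)\,\partial_w\sigma.
\end{equation}
To see (c), note that (a) and \eqref{dsigma} give $\sigma(v,\phidiss(v))<f'(\phidiss(v))$ for $v\neq0$. Since $\phidiss$ is an involution, also $\sigma(v,\phidiss(v))<f'(v)=\sigma(v,v)$. Now use (a) between $\phidiss(v)$ and $v$.

\subsubsection{Jumps and shifts}
We recall two standard consequences of Definition \ref{strongtrace}.

\begin{lemma}[from \cite{LV}]\label{shiftlemma}
Let $u$ be a weak solution with the Strong Trace property.
\begin{enumerate}[label=(\alph*)]
\item Along any Lipschitz curve $h$, $f(u_+)-f(u_-)=\dot h(u_+-u_-)$ for almost every $t$. If $u$ is $\eta$-entropic, its jumps verify $E(u_-,u_+)\le0$.
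\item For any continuous $V:\R\to\R$, there is a Lipschitz curve $h$ with $h(0)=0$ such that $\dot h$ lies between $V(u_-)$ and $V(u_+)$ for almost every $t$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thmtrace}}
Let $\zeta\in C^1$, and suppose that $U-\zeta$ has a local maximum at $(t_*,x_*)\in(0,T)\times\R$. Apply Proposition \ref{propcurves} with $k=\zeta_x(t_*,x_*)$. For $t<t_*$ close to $t_*$:
\[
\zeta(t_*,x_*)-\zeta(t,\gamma(t))\le U(t_*,x_*)-U(t,\gamma(t))\le k(x_*-\gamma(t))-f(k)(t_*-t).
\]
Since $\gamma$ is Lipschitz, dividing by $t_*-t$ and letting $t\uparrow t_*$ gives $\zeta_t+f(\zeta_x)\le0$ at $(t_*,x_*)$. At a local minimum, $\tilde\gamma$ gives the opposite inequality. So $U$ is a Lipschitz viscosity solution of $U_t+f(U_x)=0$. Such a solution is determined by its initial value \cite{CL}, and its derivative in $x$ is the Kru\v{z}kov solution \cite{KR}. \qed

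\subsubsection{Proof of Corollary \ref{cortrace}}
We first derive a maximum principle. Suppose that $u^0\ge k$ and that the jumps of $u$ are admissible at level $k$. Given $x_1<x_2$, take the curve $\gamma$ ending at $(t_*,x_1)$ and the curve $\tilde\gamma$ ending at $(t_*,x_2)$. Let $t$ be a time at which they meet, or $t=0$ if they never do. As $W(0,\cdot)$ is non-decreasing, in both cases:
\[
W(t_*,x_1)\le W(t,\gamma(t))\le W(t,\tilde\gamma(t))\le W(t_*,x_2).
\]
Thus $u\ge k$. If $k\ge0$, all jumps then lie in the region where $f$ is convex. They are downward by Lemma \ref{disslemma}, so they verify the Ole\u{\i}nik condition, and Theorem \ref{thmtrace} applies. For (i) and (ii) it remains to find the level $k$.

\step{Case (i).} Here $q$ is even, so $\phidiss(v)=-v$ and the jumps of $u$ verify $|u_+|\le|u_-|$. For $k=0$ and $u_-u_+<0$, the left-hand side of \eqref{levelk} equals $u_-u_+\bigl(f(u_+)/u_+-f(u_-)/u_-\bigr)$. This is nonnegative, because $f(v)/v$ is an increasing function of $|v|$.

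\step{Case (ii).} Take $k=\underline b$. An upward jump has $\phidiss(k)\le u_-<0$, so $u_+\le\phidiss(u_-)\le k$ and it does not cross $k$. If $u_->k>u_+\ge\phidiss(k)$, then $\sigma(k,u_+)<f'(k)<\sigma(k,u_-)$ by Lemma \ref{disslemma}, which gives \eqref{levelk}.

\step{Case (iii).} We use a shift, as in \cite{LV,KangV}, and treat the right side of the shock first. Let $V(v)=f'(u_R)+\Lambda|v-u_R|$, where $\Lambda$ bounds $|f''|$ on an interval containing $u_R$ and the range of $u$. On that interval:
\[
f'(v)\le V(v),\qquad q(v;u_R)\le V(v)\eta(v|u_R).
\]
Let $h$ be given by Lemma \ref{shiftlemma}(b). At a jump, $\dot h<f'(u_-)\le V(u_-)$ by Lemma \ref{disslemma}(c). Hence $\dot h\ge V(u_+)$ for almost every $t$, whether or not there is a jump, and so $q(u_+;u_R)-\dot h\eta(u_+|u_R)\le0$. Integrating $(\eta(u|u_R))_t+(q(u;u_R))_x\le0$ over $\{h(t)<x<R-Lt\}$, with $L$ and then $R$ large, we find $u=u_R$ for $x>h(t)$.

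Therefore $u_+=u_R$ and $\dot h=\sigma(u_R,u_-)\ge f'(u_R)$. By Lemma \ref{disslemma}, this forces $u_-\ge u_R$ or $u_-\le w_0$, where $w_0<\phidiss(u_R)$ solves $\sigma(u_R,w_0)=f'(u_R)$. The flux of $\eta(u|u_L)$ out of $\{x<h(t)\}$ is $F(u_-)$, where:
\[
F(w)=q(w;u_L)-\sigma(u_R,w)\eta(w|u_L).
\]
Using \eqref{dsigma}, we compute:
\[
F'(w)=\partial_w\sigma(u_R,w)\bigl(\eta(u_R|w)-\eta(u_R|u_L)\bigr).
\]
On $[u_R,\infty)$, $F'$ has the sign of $w-u_L$, so $F\ge F(u_L)=0$. As $u_L\to u_R$, we have $F(w_0)\to E(u_R,w_0)>0$. Choose $s_0$ so that $F(w_0)>0$ and $\eta(u_R|u_L)<\eta(u_R|w_0)$. Then $F'<0$, and hence $F>0$, on $(-\infty,w_0]$. So $F(u_-)\ge0$ almost everywhere, and the same integration gives $u=u_L$ for $x<h(t)$. Finally $\dot h=\sigma(u_L,u_R)$. \qed

\subsection{Proof of Proposition \ref{propcurves}}
By reflection, it is enough to construct $\gamma$. Let $L>0$ bound $|f'|$ on an interval containing $k$ and the range of $u$. Constants $C$ depend only on $L$ and on this interval.

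\step{Step 1: Construction of the curve.} Let $\delta=t_*/n$, $t_j=j\delta$ and $I_j=[t_{j-1},t_j]$. Start from $x_n=x_*$, and let $x_{j-1}$ maximize $W(t_{j-1},\cdot)$ on $[x_j-L\delta,x_j+L\delta]$. The polygons $\gamma_n$ through the points $(t_j,x_j)$ converge uniformly, along a subsequence, to an $L$-Lipschitz curve $\gamma$. Let $u_\pm$ and $\omega_\rho$ be as in Definition \ref{strongtrace} for this curve. By Lemma \ref{shiftlemma}(a), the quantity:
\[
m=\dot\gamma\,(u_\pm-k)-(f(u_\pm)-f(k))
\]
does not depend on the sign. At a jump, $m$ is the second factor in \eqref{levelk}. So for almost every $t$:
\begin{equation}\label{msign}
u_-(t)>k>u_+(t)\quad\Longrightarrow\quad m(t)\le0.
\end{equation}
The Lipschitz function $Z(t,y)=W(t,\gamma(t)+y)$ verifies:
\begin{equation}\label{Zgrad}
|Z_t-m(t)|+|Z_y-(u_\pm(t)-k)|\le C\omega_\rho(t)\quad\text{a.e. in }\{0<\pm y<\rho\}.
\end{equation}

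\step{Step 2: One time step.} Put $\Theta=(u_-,u_+,\dot\gamma,m)$. Fix $\rho>0$, and take $n$ so large that $\|\gamma_n-\gamma\|_\infty+2L\delta<\rho$. We claim that for every $j$ and almost every $\tau\in I_j$:
\begin{equation}\label{onestep}
W(t_j,x_j)-W(t_{j-1},x_{j-1})\le C\int_{I_j}\bigl(\omega_\rho(t)+|\Theta(t)-\Theta(\tau)|\bigr)\diff t.
\end{equation}
We build a continuous path $y$ on $I_j$, backward from $y(t_j)=x_j-\gamma(t_j)$. It has at most two affine pieces. Each piece lies in one of the half-lines $\{\pm y\ge0\}$ and verifies, with the corresponding sign:
\begin{equation}\label{frozen}
m(\tau)+\dot y\,(u_\pm(\tau)-k)\le0,\qquad|\dot\gamma(\tau)+\dot y|\le L.
\end{equation}
If $m(\tau)\le0$, take $y$ constant. If $m(\tau)>0$, then $u_\pm(\tau)\ne k$, and we use the slope $\dot y=-m(\tau)/(u_\pm(\tau)-k)$ in $\{\pm y\ge0\}$. Then $\dot\gamma(\tau)+\dot y=\sigma(k,u_\pm(\tau))$, so \eqref{frozen} holds. These slopes do define a path. Indeed, if $u_-(\tau)-k$ and $u_+(\tau)-k$ have the same sign, then $y$ is monotone and crosses $0$ at most once. Otherwise $u_-(\tau)<k<u_+(\tau)$ by \eqref{msign}, and $y$ moves away from $0$ as time decreases (to either side, if it starts at $0$).

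The path stays in $\{|y|<\rho\}$. We may integrate \eqref{Zgrad} along almost every small translate of each piece into the open half-strip, hence along the piece itself by continuity of $Z$. With \eqref{frozen}, this bounds $W(t_j,x_j)-W(t_{j-1},x')$ by the right-hand side of \eqref{onestep}, where $x'=\gamma(t_{j-1})+y(t_{j-1})$. Next, $|x'-x_j|\le L\delta+\int_{I_j}|\dot\gamma(t)-\dot\gamma(\tau)|\diff t$. By the choice of $x_{j-1}$ and the Lipschitz bound on $W$:
\[
W(t_{j-1},x')\le W(t_{j-1},x_{j-1})+C\int_{I_j}|\dot\gamma(t)-\dot\gamma(\tau)|\diff t.
\]
This proves \eqref{onestep}.

\step{Step 3: Passing to the limit.} Average \eqref{onestep} over $\tau\in I_j$ and sum over consecutive $j$. The terms with $\Theta$ add up to at most:
\[
\frac C\delta\iint_{\{|t-\tau|\le\delta\}}|\Theta(t)-\Theta(\tau)|\diff t\diff\tau,
\]
which tends to $0$ by continuity of translations in $L^1$. So for $0\le t'<t''\le t_*$:
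\[
W(t'',\gamma(t''))-W(t',\gamma(t'))\le C\int_0^{t_*}\omega_\rho(t)\diff t.
\]
Letting $\rho\to0$ ends the proof. \qed

\section{Wild solutions at a shock}\label{secwild}
\subsection{Outline of the proof of Theorem \ref{thmwild}}
Following \cite{KMS}, we write the problem as a differential inclusion. Define a curve of matrices by:
\[
K(v)=\begin{pmatrix}v&f(v)\\ \eta(v)&q(v)\end{pmatrix}.
\]
The divergence of a matrix field is taken row by row, in the variables $(t,x)$. For $\psi=(\psi_1,\psi_2)$, we denote by $\nabla^\perp\psi$ the divergence-free field with rows $(\partial_x\psi_i,-\partial_t\psi_i)$. For matrices with $X_{11}\ne Y_{11}$, put:
\[
\sigma(X,Y)=\frac{(Y-X)_{12}}{(Y-X)_{11}},\qquad E(X,Y)=\frac{\det(Y-X)}{(Y-X)_{11}}.
\]
For $X=K(v)$ and $Y=K(w)$, these are $\sigma(v,w)$ and $E(v,w)$. So the jumps with zero dissipation are exactly the rank-one connections of the curve.

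\begin{definition}\label{defreduce}
A rank-one segment is a segment $[X,Y]$ with $\det(Y-X)=0$. A splitting along it replaces a Dirac mass at $(1-\lambda)X+\lambda Y$ by $(1-\lambda)\delta_X+\lambda\delta_Y$. A bounded open set $\cU\subset\R^{2\times2}$ reduces to $K(I)$ if, for all $A\in\cU$ and $\eps>0$, finitely many splittings along rank-one segments contained in $\cU$ turn $\delta_A$ into a measure $\nu$ with $\int\dist(\cdot,K(I))\diff\nu<\eps$.
\end{definition}

Such a set lies in the interior of the convex hull of $K(I)$. By Jensen's inequality:
\begin{equation}\label{jensen}
A_{11}\in I\quad\text{and}\quad A_{21}>\eta(A_{11})\qquad\text{for all }A\in\cU.
\end{equation}
A \emph{subsolution} is a bounded matrix field $\cA$ that verifies the weak form of \eqref{cl} and the inequality \eqref{entropic}, with the entries of $\cA$ in place of those of $K(u)$ and with the same initial terms. The first proposition is a version of a standard principle \cite{MS,Kirchheim,DLS}.

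\begin{proposition}\label{propci}
Let $I$ be a compact interval and let $\cU$ reduce to $K(I)$. Let $\Omega\subset(0,T)\times\R$ be a non-empty bounded open set. Let $\cA$ be a subsolution that is continuous with values in $\cU$ on $\Omega$, and has values in $K(I)$ almost everywhere outside $\Omega$. Then there is a continuum of $\eta$-entropic solutions $v$ with values in $I$ and $K(v)=\cA$ outside $\Omega$. If $\cA$ verifies \eqref{entropic} with equality, so do these solutions.
\end{proposition}

The main point is that a non-empty set $\cU$ exists. Fix $u_L>0$, and put $u_\flat=\phidiss(u_L)$ and $s=\sigma(u_L,u_\flat)$. Define:
\[
P(\theta,r)=(1-\theta)K(r)+\theta K(\phidiss(r)),\qquad N=-\begin{pmatrix}0&0\\1&s\end{pmatrix}.
\]
The surface $P$ is ruled by rank-one segments, but it has codimension two. It also has short rank-one chords transversal to the rulings. We will see that their midpoints leave the surface in independent directions near the two ends of a ruling. Joining such midpoints fills an open set.

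\begin{proposition}\label{propopen}
Let $I$ be a compact interval with $u_\flat$ and $u_L$ in its interior. There are an open interval $J\ni u_L$ and a set $\cU$ that reduces to $K(I)$, such that for each compact $Z\subset(0,1)\times J$ we have $P(Z)+\tau N\subset\cU$ for all small $\tau>0$.
\end{proposition}

Last, we open the shock into a fan, in the spirit of the fan subsolutions of \cite{CDK}.

\begin{proposition}\label{propfan}
Let $u_\flat<u_R<u_L$. There is $A\in\cU$ with $A_{11}\notin\{u_L,u_R\}$ and:
\[
\sigma(K(u_L),A)<\sigma(A,K(u_R)),\qquad E(K(u_L),A)<0,\qquad E(A,K(u_R))<0.
\]
\end{proposition}

\begin{remark}
For the $p$-system, the rank-one connections created by an inflection point were observed by Lorent \& Peng \cite{LP20}. For a wide class of curves in $\R^{2\times2}$ without rank-one connections, the inclusion is rigid \cite{LLP}.
\end{remark}

\subsection{Preliminaries}
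\subsubsection{A normalization}
Let $p=(\eta(u_L)-\eta(u_\flat))/(u_L-u_\flat)$. Subtract from $f$ and $\eta$ their chords over $[u_\flat,u_L]$, and change $q$ accordingly. On $K$, this acts as an affine map with linear part:
\[
X\mapsto\begin{pmatrix}1&0\\-p&1\end{pmatrix}X\begin{pmatrix}1&-s\\0&1\end{pmatrix}.
\]
It preserves determinants of differences, $E$, $f''$ and $\eta''$, and it lowers all speeds by $s$. So in the proofs of Propositions \ref{propopen} and \ref{propfan} we may assume:
\begin{equation}\label{normal}
f=\eta=q=0\ \text{ at }u_L\text{ and }u_\flat,\qquad N=-e_{21},
\end{equation}
where $e_{ij}$ are the matrix units. Lemma \ref{disslemma}(c) and the convexity of $\eta$ then give:
\begin{equation}\label{signs}
f'(u_L)>0,\qquad f'(u_\flat)>0,\qquad\eta'(u_\flat)<0<\eta'(u_L).
\end{equation}

\subsubsection{Lamination hulls}
A set is \emph{lamination convex} if it contains every rank-one segment whose endpoints it contains. By translating segments, one sees that its interior is then lamination convex too. We write $S^{lc}$ for the smallest lamination convex set containing $S$. It is obtained by adding rank-one segments repeatedly. So for $A\in S^{lc}$, finitely many splittings along segments in $S^{lc}$ turn $\delta_A$ into a measure supported in $S$.

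\subsection{Proof of Theorem \ref{thmwild}}
By Lemma \ref{disslemma} and reflection, we may assume $u_L>0$, and then $u_\flat<u_R<u_L$. Translate so that the jump is at $(t,x)=(0,0)$; the subsolution will be $K(u)$ at earlier times. Take $\cU$ and $A$ from Propositions \ref{propopen} and \ref{propfan}, and let $s_1<s_2$ be the two speeds in Proposition \ref{propfan}.

Let $u^\ell$ be the Kru\v{z}kov solution with data $u(0,x)$ for $x<0$ and $u_L$ for $x>0$. Let $u^r$ be the one with data $u_R$ for $x<0$ and $u(0,x)$ for $x>0$. Given $\eps>0$, the maximum principle and finite speed of propagation give $|u^\ell-u_L|\le\eps$ and $|u^r-u_R|\le\eps$ near the origin. Let $U^\ell,U^r$ be the potentials of these solutions, and define:
\[
w^\ell=\frac{U^\ell-A_{11}x+A_{12}t}{A_{11}-u_L},\qquad w^r=\frac{U^r-A_{11}x+A_{12}t}{u_R-A_{11}}.
\]
Both vanish at the origin. Near it, their gradients in $(t,x)$ are within $C\eps$ of $(s_1,-1)$ and $(-s_2,1)$. So if $\eps$ is small, then near the origin:
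\[
\{w^\ell>0\}=\{x<h_1(t)\},\qquad\{w^r>0\}=\{x>h_2(t)\},
\]
where $h_1,h_2$ are Lipschitz, $h_i(0)=0$ and $|\dot h_i-s_i|\le C\eps$. Thus $h_1<h_2$ on some interval $(0,t_1]$, which we may take as short as we like. For $0<t\le t_1$, set:
\[
\cA=\begin{cases}K(u^\ell)&x<h_1(t),\\ A&h_1(t)<x<h_2(t),\\ K(u^r)&x>h_2(t).\end{cases}
\]
We check the divergence near $h_1$. Let $g_n$ be smooth non-decreasing approximations of the Heaviside function, with values in $[0,1]$. Then $\cA$ is the limit of the fields $\cA_n=A+g_n(w^\ell)(K(u^\ell)-A)$, and:
\[
\dv\cA_n=g_n(w^\ell)\dv K(u^\ell)+g_n'(w^\ell)\,\frac{\det(K(u^\ell)-A)}{A_{11}-u_L}\begin{pmatrix}0\\1\end{pmatrix}.
\]
The fraction is within $C\eps$ of $E(K(u_L),A)$, so it is negative for small $\eps$. Hence the first component of $\dv\cA$ vanishes near $h_1$, and the second is non-positive. The same holds near $h_2$, where the fraction is close to $E(A,K(u_R))$. Also $\cA(t,\cdot)$ is continuous in $L^1_{loc}$ and tends to $K(u(0,\cdot))$ as $t\downarrow0$.

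For $t>t_1$, let $\cA=K(\bar u)$, where $\bar u$ is the Kru\v{z}kov solution starting from $\cA_{11}(t_1,\cdot)$. By \eqref{jensen}, $\bar u$ has values in $I$ and the entropy density does not increase across $t=t_1$. So $\cA$ is a global subsolution, and we apply Proposition \ref{propci} with $\Omega=\{0<t<t_1,\ h_1(t)<x<h_2(t)\}$. \qed

\subsection{Proof of Proposition \ref{propopen}}
\step{Step 1: Two independent directions.} Put $D(r)=P_\theta=K(\phidiss(r))-K(r)$, and let $\ell_r$ be the differential of $\det$ at $D(r)$. Since $\det D\equiv0$, we have $\ell_r(D)=\ell_r(D')=0$. Therefore:
\[
c(r):=\ell_r(P_r(\theta,r))
\]
does not depend on $\theta$. By \eqref{normal}, $D(u_L)=(u_\flat-u_L)e_{11}$ and $\ell_{u_L}(X)=(u_\flat-u_L)X_{22}$. So $c(u_L)=(u_\flat-u_L)q'(u_L)\ne0$. For $r$ near $u_L$, the equation:
\begin{equation}\label{kappa}
\det(\kappa D+P_r)=\kappa c(r)+\det P_r=0
\end{equation}
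has a single root $\kappa_0(\theta,r)$, and it is simple. Let $B(\theta,r)$ be the projection of $P_{rr}+2\kappa_0P_{r\theta}$ onto $\ker\ell_r$ along $P_r(\theta,r)$. It is continuous in $(\theta,r)$. We claim that there are $\alpha_0>0$ and an open interval $J\ni u_L$, with $J\cup\phidiss(J)\subset I$, such that for all $r\in J$, $\theta\in[0,1]$ and $\alpha\in[0,\alpha_0]$:
\begin{equation}\label{basis}
\begin{gathered}
D(r),\ P_r(\theta,r),\ B(\alpha,r),\ B(1-\alpha,r)\ \text{ form a basis of }\R^{2\times2},\\
\text{in which the last two coordinates of $N$ are positive.}
\end{gathered}
\end{equation}
By compactness, it is enough to check this for $r=u_L$ and $\alpha=0$. As $\det K'=0$, we have $\kappa_0=0$ at $\theta=0$ and at $\theta=1$. So:
\[
B(0,u_L)=\hat B(u_L),\qquad B(1,u_L)=\bigl((\phidiss)'(u_L)\bigr)^2\hat B(u_\flat),\qquad\hat B:=K''-\frac{q''}{q'}K'.
\]
Here $(\phidiss)'(u_L)\ne0$, because $\ell_{u_L}(P_r(1,u_L))=c(u_L)\neq0$. From $q'=\eta'f'$ we get:
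\[
\hat B_{22}=0,\qquad(\hat B_{12},\hat B_{21})=-\Bigl(\frac{\eta''f'}{\eta'},\ \frac{\eta'f''}{f'}\Bigr).
\]
By \eqref{cc} and \eqref{signs}, this pair has signs $(-,-)$ at $u_L$ and $(+,-)$ at $u_\flat$. The two pairs are thus independent, and $(N_{12},N_{21})=(0,-1)$ is a combination of them with positive coefficients. Since $D(u_L)$ spans $\R e_{11}$, $(P_r)_{22}\ne0$ and $N_{22}=0$, we obtain \eqref{basis}.

\step{Step 2: Short rank-one chords.} Fix $\beta\in(0,1)$ and $r_0\in J$. We look for $\kappa$ such that the two points $P^\pm=P(\beta\pm\kappa\delta,r\pm\delta)$ bound a rank-one segment. The matrix:
\[
\frac{P^+-P^-}{2\delta}=\frac12\int_{-1}^1(\kappa P_\theta+P_r)(\beta+z\kappa\delta,r+z\delta)\diff z
\]
is $C^2$ in $(r,\kappa,\delta)$ and even in $\delta$. At $\delta=0$, its determinant is the expression in \eqref{kappa}. The implicit function theorem gives a $C^2$ function $\kappa(r,\delta)$ near $(r_0,0)$, even in $\delta$, with $\kappa(r,0)=\kappa_0(\beta,r)$ and $\det(P^+-P^-)=0$.

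The midpoint $\frac12(P^++P^-)$ is then $C^2$ in $(r,\delta)$ and even in $\delta$. Hence it is a $C^1$ function $M_\beta(r,h)$ of $r$ and $h=\delta^2/2\ge0$. Since $P_{\theta\theta}=0$:
\begin{equation}\label{midpoint}
M_\beta(r,0)=P(\beta,r),\qquad\partial_hM_\beta(r,0)=P_{rr}+2\kappa_0P_{r\theta}\in B(\beta,r)+\R P_r(\beta,r).
\end{equation}
We extend $M_\beta$ to a $C^1$ function for $h<0$ by $M_\beta(r,h)=2M_\beta(r,0)-M_\beta(r,-h)$.

\step{Step 3: The open set.} Exhaust $J$ by increasing compact intervals $J_n$, and define:
\[
Z_n=[\tfrac1n,1-\tfrac1n]\times J_n,\qquad\cU=\bigcup_{n\ge3}\operatorname{int}\bigl(P(Z_n)^{lc}\bigr).
\]
This set is bounded, open and lamination convex. Fix $(\theta_0,r_0)\in(0,1)\times J$. Choose $0<\alpha<\min(\alpha_0,\theta_0,1-\theta_0)$, put $\beta_1=\alpha$, $\beta_2=1-\alpha$, and write $\theta_0=(1-\lambda_0)\beta_1+\lambda_0\beta_2$. With $X_i=M_{\beta_i}(r_i,h_i)$, define the $C^1$ map:
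\[
\Psi(\lambda,r_1,r_2,h_1,h_2)=\bigl((1-\lambda)X_1+\lambda X_2,\ \det(X_2-X_1)\bigr)\in\R^{2\times2}\times\R.
\]
It sends $(\lambda_0,r_0,r_0,0,0)$ to $(P(\theta_0,r_0),0)$. We compute its differential there, denoting variations by dots. By \eqref{midpoint}, $\dot X_i=\rho_iP_r(\beta_i,r_0)+\dot h_iB(\beta_i,r_0)$, where $\rho_i$ is $\dot r_i$ plus a fixed multiple of $\dot h_i$. The variation of the determinant is:
\[
(\beta_2-\beta_1)\,\ell_{r_0}(\dot X_2-\dot X_1)=(\beta_2-\beta_1)\,c(r_0)\,(\rho_2-\rho_1).
\]
When this vanishes, the variation of the first component of $\Psi$ is:
\[
\dot\lambda(\beta_2-\beta_1)D(r_0)+\rho_1P_r(\theta_0,r_0)+(1-\lambda_0)\dot h_1B(\beta_1,r_0)+\lambda_0\dot h_2B(\beta_2,r_0).
\]
By \eqref{basis}, the differential is invertible, and the preimage of $(N,0)$ has $\dot h_1,\dot h_2>0$.

So on a small ball $O$ around $P(\theta_0,r_0)$, the equation $\Psi=(A,0)$ defines $C^1$ functions $\lambda(A)\in(0,1)$, $r_i(A)$ and $h_i(A)$, and $h_1,h_2$ have positive derivatives in the direction $N$. Suppose that $h_1(A),h_2(A)>0$. Then $A$ lies on the rank-one segment $[X_1,X_2]$, and each $X_i$ is the midpoint of a rank-one segment with endpoints in $P(Z_n)$, for an $n$ independent of $A$. Hence the open set $O\cap\{h_1>0,h_2>0\}$ is contained in $\cU$.

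For $(\theta,r)$ near $(\theta_0,r_0)$, we have $\Psi(\lambda,r,r,0,0)=(P(\theta,r),0)$ for some $\lambda$ near $\lambda_0$, so $h_i(P(\theta,r))=0$. It follows that $P(\theta,r)+\tau N\in\cU$ for all $(\theta,r)$ in a neighborhood of $(\theta_0,r_0)$ and all $\tau$ in an interval $(0,\tau_0)$. A finite covering gives the statement for compact sets $Z$.

\step{Step 4: Reduction to $K(I)$.} Let $A\in\cU$. For all large $n$, $A$ is an interior point of $P(Z_n)^{lc}$. The rulings are rank-one segments, so $P(Z_n)^{lc}=S_n^{lc}$, where $S_n=P(\{\frac1n,1-\frac1n\}\times J_n)$. For $\tau>0$ small, depending on $n$, we have both $A-\tau N\in S_n^{lc}$ and $S_n+\tau N\subset\cU$. Therefore:
\[
A\in(S_n+\tau N)^{lc}\subset\cU.
\]
All points of $S_n+\tau N$ are within $C(\frac1n+\tau)$ of $K(I)$. So $\cU$ reduces to $K(I)$. \qed

\subsection{Proof of Proposition \ref{propfan}}
Under \eqref{normal}, $P(\theta,u_L)=((1-\theta)u_L+\theta u_\flat)e_{11}$, so $\sigma(K(u_L),P(\theta,u_L))=0$. The function $\det(P(\theta,r)-K(u_L))$ vanishes at $r=u_L$, where its derivative in $r$ is $\theta(u_\flat-u_L)q'(u_L)<0$. Hence, locally uniformly in $\theta\in(0,1)$:
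\begin{equation}\label{leftjump}
E(K(u_L),P(\theta,r))<0\quad\text{for $r<u_L$ close to $u_L$.}
\end{equation}

\step{Case 1: $f(u_R)\neq0$.} By Lemma \ref{disslemma}, both $E(u_L,u_R)$ and $E(u_\flat,u_R)$ are negative. If $f(u_R)<0$, then $\sigma(u_L,u_R)>0$ and we take $\theta\in(0,1)$ close to $0$. If $f(u_R)>0$, then $\sigma(u_\flat,u_R)>0$ and we take $\theta$ close to $1$. In both cases:
\[
\sigma(P(\theta,u_L),K(u_R))>0,\qquad E(P(\theta,u_L),K(u_R))<0.
\]
By \eqref{leftjump}, $P(\theta,r)$ verifies the three required inequalities for $r<u_L$ close to $u_L$. So does $A=P(\theta,r)+\tau N\in\cU$ for small $\tau>0$.

\step{Case 2: $f(u_R)=0$.} Now $q(u_R)=E(u_L,u_R)<0$. Fix $s_2>0$ with $q(u_R)-s_2\eta(u_R)<0$, and consider the following conditions on a matrix $Y$:
\begin{equation}\label{rightjump}
f(u_R)-Y_{12}=s_2(u_R-Y_{11}),\qquad q(u_R)-Y_{22}<s_2(\eta(u_R)-Y_{21}).
\end{equation}
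They hold for $Y=u_Re_{11}$, which equals $P(\theta_0,u_L)$ for some $\theta_0\in(0,1)$. Since $s_2\ne0$, the implicit function theorem gives $\theta(r)$ near $\theta_0$ such that $Y=P(\theta(r),r)$ verifies \eqref{rightjump} for $r$ near $u_L$. For $r<u_L$ close to $u_L$, also $\sigma(K(u_L),Y)<s_2$ and $E(K(u_L),Y)<0$. Take $A=Y+\tau N+\tau'(e_{11}+s_2e_{12})$, where first $\tau>0$ and then $\tau'$ are small, and $A_{11}\ne u_R$. Then $A\in\cU$, and $A$ retains all these properties. Finally, \eqref{rightjump} says that $\sigma(A,K(u_R))=s_2$ and $E(A,K(u_R))<0$. \qed

\subsection{Proof of Proposition \ref{propci}}
\step{Step 1: Realizing splittings.} Let $Q$ be the open unit square. We claim that for $A\in\cU$ and $\eps>0$ there is $\psi\in C_c^\infty(Q;\R^2)$ with:
\begin{equation}\label{block}
A+\nabla^\perp\psi\in\cU\ \text{ in }Q,\qquad\int_Q\dist(A+\nabla^\perp\psi,K(I))<\eps.
\end{equation}
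Consider one splitting $A=(1-\lambda)X+\lambda Y$, on any bounded open set. With $z=(t,x)$, we can write $Y-X=\nabla^\perp(b\,\xi\cdot z)$ for some $b,\xi\in\R^2$. Take a smooth periodic $g$ with $-\lambda\le g'\le1-\lambda$, such that $g'$ takes these two extreme values on intervals of relative length close to $1-\lambda$ and $\lambda$. Let $\psi=n^{-1}\chi(z)g(n\xi\cdot z)b$, where the cutoff $0\le\chi\le1$ equals $1$ on most of the set. For large $n$, $A+\nabla^\perp\psi$ is uniformly close to $[X,Y]$, so it lies in $\cU$. It equals $X$ and $Y$ on open sets of relative measure close to $1-\lambda$ and $\lambda$. Repeating this inside these sets, once for each splitting, gives \eqref{block}.

\step{Step 2: Perturbation.} Let $\cX_0$ be the set of fields $\cA+\nabla^\perp\psi$ on $\Omega$ that have values in $\cU$, where $\psi\in C_c^\infty(\Omega;\R^2)$. Its closure $\cX$ in the weak topology of $L^2(\Omega)$ is compact and metrizable. Put $\mathcal J(\cB)=\int_\Omega\dist(\cB,K(I))$.

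Let $\cB\in\cX_0$ and $\eps>0$. For $z\in\Omega$, take $\psi^z$ as in \eqref{block} for $A=\cB(z)$. By continuity, for all $z'$ in a small square around $z$ we have $|\cB(z')-\cB(z)|<\eps$ and $\cB(z')+\nabla^\perp\psi^z(Q)\subset\cU$. By Vitali's theorem, finitely many disjoint squares of this kind cover $\Omega$ up to measure $\eps$. Divide each of them into $n^2$ equal squares, and add to $\cB$ a rescaled copy of $\nabla^\perp\psi^z$ on each. This gives fields $\cB_n\in\cX_0$ with $\cB_n\rightharpoonup\cB$ and $\mathcal J(\cB_n)\le C\eps$. By a diagonal argument, every point of $\cX$ is the weak limit of a sequence in $\cX_0$ along which $\mathcal J\to0$.

\step{Step 3: Baire category.} The identity map from $\cX$ to $L^2(\Omega)$ with its strong topology is a pointwise limit of continuous maps, by mollification. So its points of continuity form a dense $G_\delta$ set, and by Step 2, $\mathcal J=0$ on this set. An isolated point of $\cX$ would belong to $\cX_0$ and have $\mathcal J=0$, which \eqref{jensen} excludes. Hence $\{\mathcal J=0\}$ has the cardinality of the continuum.

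Extend a field of this set by $\cA$ outside $\Omega$. The result has the form $K(v)$, where $v$ has values in $I$. The difference $K(v)-\cA$, extended by zero, is divergence-free in $\R^2$. So $K(v)$ and $\cA$ give the same integrals in \eqref{entropic} and in the weak form of \eqref{cl}. \qed

\section{$L^2$-stability in the absence of shocks}\label{secstab}
\subsection{Outline of the proof of Theorem \ref{thmdich}}
For a convex flux, expansion has a favorable sign in the relative entropy inequality, because $f(v|u)\ge0$. Here $f(v|u)<0$ when $v$ is negative enough. Since $u_x$ can be of order $1/t$, Gronwall's lemma does not apply directly. We restore the sign with a weight that depends on $u$. Weights depending on the reference solution are the basic tool of the $a$-contraction theory; see \cite{KangV}, and \cite{HWZ} for the viscous cubic law.

\begin{proposition}\label{propweight}
There is a positive function $a\in C^1(0,\infty)$ with $a'<0$, and a continuous function $G:\R\times(0,\infty)\to[0,\infty)$ with $G(v,k)\le C|v-k|^2$ on compact sets, such that the following holds. If $u>0$ is a locally Lipschitz solution and $v$ is $\eta$-entropic, then in $(0,T)\times\R$:
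\begin{equation}\label{weighted}
\bigl(a(u)\eta(v|u)\bigr)_t+\bigl(a(u)q(v;u)\bigr)_x\le a'(u)\,u_x\,G(v,u).
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{thmdich}}
The values of $u$ lie in a compact interval on which $f''>0$, so the theory of convex fluxes applies \cite[Chapter 11]{DafBook}. In particular $(f'(u))_x\le1/t$. So if $u(t_0,\cdot)$ is discontinuous for some $t_0\in(0,T)$, then it has a downward jump between positive states, and Theorem \ref{thmwild} gives non-uniqueness.

Suppose now that $u(t,\cdot)$ is continuous for all $t\in(0,T)$. For each $t'<T$, the backward characteristics from time $t'$ are straight lines on which $u$ is constant. They do not meet at positive times, and by continuity they cover $(0,t')\times\R$. Hence:
\[
-\frac1{T-t}\le(f'(u))_x\le\frac1t.
\]
So $u$ is locally Lipschitz in $(0,T)\times\R$, and $u_x\ge-C$ for $t<T'$. For these times, the right-hand side of \eqref{weighted} is at most $Ca(u)\eta(v|u)$. Choose $L$ with $|q(v;u)|\le L\eta(v|u)$. Integrating over a cone and using Gronwall's lemma, we get for almost all $0<\tau<t<T'$:
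\[
\int_{|x|<R}\eta(v|u)(t,x)\diff x\le C\int_{|x|<R+Lt}\eta(v|u)(\tau,x)\diff x.
\]
As $\tau\to0$ outside a null set, $u(\tau,\cdot)\to u^0$ in $L^1_{loc}$ and $v(\tau,\cdot)\to v^0$ weakly-$*$. Moreover, by \eqref{entropic}, $\limsup\int\eta(v(\tau,\cdot))\le\int\eta(v^0)$ on bounded intervals. So we may replace the last integrand by $\eta(v^0|u^0)$. As $\eta(v|u)$ is comparable to $|v-u|^2$, this proves \eqref{stab}, and with it uniqueness. \qed

\subsection{Proof of Proposition \ref{propweight}}
By \eqref{cc}, for $k>0$ there is exactly one $k^*<0$ with $f'(k^*)=f'(k)$, and it depends continuously on $k$. Define $a$ and $G$ by $a(1)=1$ and:
\[
\frac{a'(k)}{a(k)}=-\frac{\eta''(k)}{\eta'(k)-\eta'(k^*)},\qquad G(v,k)=\int_k^v\bigl(\eta'(z)-\eta'(k^*)\bigr)\bigl(f'(z)-f'(k)\bigr)\diff z.
\]
Both factors of the integrand change sign at $z=k^*$. So the integrand is nonnegative for $z\ge k$ and non-positive for $z\le k$, which gives $G\ge0$. The quadratic bound holds because the integrand is $O(|z-k|)$.

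The relative entropy inequality of \cite{Daf79,DiPerna} reads:
\[
(\eta(v|u))_t+(q(v;u))_x\le-\eta''(u)u_xf(v|u).
\]
Multiply it by $a(u)$ and use $(a(u))_t=-a'(u)f'(u)u_x$. The left-hand side of \eqref{weighted} is then at most:
\[
a'(u)u_x\Bigl(q(v;u)-f'(u)\eta(v|u)+\bigl(\eta'(u)-\eta'(u^*)\bigr)f(v|u)\Bigr).
\]
The bracket equals $G(v,u)$: both vanish at $v=u$, and they have the same derivative in $v$. \qed

\appendix
\section{Weak/strong uniqueness fails below Lipschitz regularity}\label{app}
Here we prove Theorem \ref{thmholder}, so $f=u^3$, $\eta=u^2/2$ and $q=3u^4/4$. In the construction, wild oscillations of small density travel through a continuous solution and take entropy from it. The solution has infinite variation near $x=0$, which lets their density grow from zero.

\step{Step 1: Enlarging $\cU$.} Apply Proposition \ref{propopen} with $u_L=1$ and $I=[-2,2]$. Then $s=1$, and for some small $\tau>0$:
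\[
B_0:=P(\tfrac12,1)+\tau N=\begin{pmatrix}0&0\\ e_0&Se_0\end{pmatrix}\in\cU,\qquad e_0=\tfrac12-\tau,\quad Se_0=\tfrac34-\tau.
\]
Note that $K(0)=0$ and $K'(0)=e_{11}$, so $\partial_v\det(B_0-K(v))=-Se_0\ne0$ at $v=0$. Choose $\delta_0\in(0,1)$ such that $B\in\cU$ and $\partial_v\det(B-K(v))\ne0$ whenever $|v|<\delta_0$ and $|B-B_0|<\delta_0$. Let $\cV$ be the set of matrices:
\[
A=(1-\lambda)K(v)+\lambda B,\quad 0<\lambda\le1,\ |v|<\delta_0,\ |B-B_0|<\delta_0,\ \det(B-K(v))=0.
\]
For such an $A$, $v$ is a simple zero of $\det(A-K(\cdot))$. So for $A'$ near $A$ there is a zero $v'$ near $v$, and $B'=K(v')+(A'-K(v'))/\lambda$ is near $B$. Thus $\cV$ is open. Moreover, $A$ splits along a segment in $\cV$ into $B\in\cU$ and a point as close to $K(v)$ as we like. So $\cU\cup\cV$ reduces to $K(I)$.

We claim that there is $\delta_1>0$ such that:
\begin{equation}\label{cone}
K(k)+HB\in\cV\qquad\text{if }\ |k|<\delta_1,\quad0<H<\delta_1,\quad|B-B_0|<\delta_1.
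\end{equation}
For $|y|\le\delta_0/2$, put $v=k+Hy$ and $Y(y)=(K(k)+HB-K(v))/H$. As $\delta_1\to0$, $Y(y)$ tends uniformly to $B_0-ye_{11}$, whose determinant is $-ySe_0$. So for small $\delta_1$ there is $y$ with $\det Y(y)=0$ and $|K(v)+Y(y)-B_0|<\delta_0$. Since $K(k)+HB=(1-H)K(v)+H(K(v)+Y(y))$, this proves \eqref{cone}.

\step{Step 2: The continuous solution.} Write $w=e^{1/x}$ for $x>0$. Let $u^0$ be compactly supported, zero for $x\le0$, smooth for $x>0$, and:
\[
u^0(x)=\frac{\sin w}{xw}\qquad\text{for small }x>0.
\]
Then, as $x\downarrow0$:
\[
(u^0)'=-x^{-3}\cos w+O(x^{-3}w^{-1}),\qquad(u^0)''=O(x^{-5}w).
\]
Given a small $h>0$, use the bound on $(u^0)'$ where $x\ge1/(2|\log h|)$, and the bound on $u^0$ elsewhere. This shows that $u^0$ has modulus of continuity $Ch|\log h|^3$.

Next, $(f'(u^0))'=O(x^{-4}w^{-1})$ is bounded. So for small $T$ and $t\le T$, the map $\xi\mapsto\xi+3tu^0(\xi)^2$ is uniformly bi-Lipschitz, and we can define $u(t,\xi+3tu^0(\xi)^2)=u^0(\xi)$. This function is in $C^\alpha([0,T]\times\R)$ for every $\alpha<1$. It is a classical solution for $x\ne0$ and is continuous across $x=0$. Hence it conserves all entropies and is the Kru\v{z}kov solution. As $x\downarrow0$, the foot $\xi$ of the characteristic through $(t,x)$ verifies $x-\xi=O(x^{-2}w^{-2})$. Therefore, uniformly in $t$:
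\begin{equation}\label{uasymp}
u=O(x^{-1}w^{-1}),\qquad u_x(t,x)-(u^0)'(x)=O(x^{-7}w^{-1})=o(1),\qquad u_t=o(1).
\end{equation}

\step{Step 3: The subsolution.} Let $\delta=\delta_1/2$. For small $x>0$, define $H(x)>0$ and $p(x)$ by:
\[
p=-\delta H\cos w,\qquad Se_0H'=(u^0)'p.
\]
This is a linear equation for $H$, with $H'/H=\frac\delta{Se_0}x^{-3}\cos^2w+o(1)$. Since $\int_x^1y^{-3}\cos^2(e^{1/y})\diff y=\frac14x^{-2}+O(1)$, we have $H\le Ce^{-c/x^2}$ for some $c>0$.

Let $\Omega=\{0<x<St,\ t<T\}$ and $g=t-x/S$. On $\Omega$, put:
\[
\psi_1=pg,\qquad\psi_2=u\psi_1-Se_0Hg,
\]
and let $\psi=0$ on the rest of $[0,T)\times\R$. Then $\psi$ is Lipschitz and vanishes at $t=0$. So $\cA=K(u)+\nabla^\perp\psi$ is a subsolution, with equality in \eqref{entropic}.

Put $d=\partial_x\psi_1=O(Hwx^{-2})$ and $k=u+d$. By \eqref{uasymp} and the bound on $H$, both $u^2d$ and $d^2$ are $o(H)$ as $x\downarrow0$. Hence so are $f(k)-f(u)$ and $q(k)-q(u)$. On $\Omega$, the matrix $X=\cA-K(k)$ has $X_{11}=0$ and:
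\begin{align*}
X_{12}&=-p+f(u)-f(k)=\delta H\cos w+o(H),\\
X_{21}&=e_0H+(u_xp-Se_0H')g-\tfrac12d^2=e_0H+o(H),\\
X_{22}&=Se_0H-up-u_tpg+q(u)-q(k)=Se_0H+o(H).
\end{align*}
So $|X/H-B_0|\le\delta+o(1)$. Since $x<ST$ on $\Omega$, for small $T$ we conclude from \eqref{cone} that $\cA\in\cV$ on $\Omega$. The field $\cA$ is continuous there, and it equals $K(u)$ elsewhere. We may choose $u^0$ with $|u^0|\le2$. Then Proposition \ref{propci}, applied with $\cU\cup\cV$, proves Theorem \ref{thmholder}. \qed

\end{document}
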